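\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Martingale transport with stopping in the natural filtration]{Martingale optimal transport with stopping\\ in the natural filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{martingale optimal transport, optimal stopping, American options, duality gap, natural filtration, purification}
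\subjclass[2020]{60G40, 60G42, 49Q22, 91G20}

\begin{document}

\begin{abstract}
The cost of superhedging an American option with the assets and European options can exceed its price in every calibrated model whose filtration is generated by the assets. We prove that in martingale optimal transport this duality gap vanishes as soon as the first marginal has a density, for any number of assets and exercise dates and for arbitrary later marginals. For one asset it is enough that the first marginal has no atoms, and this is necessary when the second has none. The proof replaces the extra information in a model by a function of the first price, while preserving all marginals and the martingale property exactly. We also prove that the filtration does not affect the value under continuous exercise, in particular for one asset calibrated to a full surface of atomless marginals.
\end{abstract}

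\maketitle

\section{Introduction}

This article asks whether the value of a martingale optimal transport problem with stopping depends on the information available to the stopper. Given laws $\mu_1,\dots,\mu_n$ on $\R^d$ and a payoff $\Phi=(\Phi_1,\dots,\Phi_n)$, we compare
\begin{equation}\label{values}
V^0(\Phi)=\sup_{X}\ \sup_{\tau\in\mathcal T(\mathbb F^X)}\E[\Phi_\tau]
\qquad\text{and}\qquad
V(\Phi)=\sup_{\mathbb F,\,X}\ \sup_{\tau\in\mathcal T(\mathbb F)}\E[\Phi_\tau].
\end{equation}
Here $X$ runs over martingales with $X_t\sim\mu_t$, and $\mathcal T(\mathbb F)$ denotes the stopping times of $\mathbb F$. In the first problem the holder of the option observes only $X$. In the second, $X$ may be a martingale in any filtration, all of which the holder may use. The second value is the cost of the cheapest superhedge, so $V-V^0$ is the duality gap for American options.

Bayraktar, Cox and Stoev \cite{BCS} solved the problem for one asset with continuous paths, one marginal and a reward $f(X_\tau)$. They work in a Brownian filtration and, following Cox and K\"allblad \cite{CK}, let the holder track the conditional law of the terminal price. In general such information has a value. Neuberger \cite{Neu} and Hobson and Neuberger \cite{HNe} showed that the natural filtration may not suffice to reach the superhedging price; see also \cite{BHZ}. Duality has since been recovered by changing the pricing problem. Bayraktar and Zhou \cite{BZ} randomize over models. Aksamit, Deng, Ob\l\'oj and Tan \cite{ADOT} enlarge the space or let the European options trade dynamically, and Guo and Ob\l\'oj \cite{GO} do so in continuous time. For the put with two exercise dates and an atomless first marginal, Hobson and Norgilas \cite{HNo1} found an optimal model in the natural filtration. For other convex payoffs they showed that there may be no such model, even when the marginals have densities \cite{HNo2}.

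Our main result, Theorem~\ref{main}, is that the pricing problem need not be changed when $\mu_1$ has a density. In that case $V^0(\Phi)$ equals the superhedging price for all $d$ and $n$, all later marginals, all continuous path-dependent payoffs of linear growth, and all integrable Borel payoffs $f_t(X_t)$. For $d=1$ it suffices that $\mu_1$ is atomless, and if $\mu_2$ is atomless this condition is also necessary. Theorem~\ref{conttime} gives $V^0=V$ under continuous exercise. It covers the setting of \cite{BCS} with several assets and path-dependent rewards, and one asset calibrated at all maturities to a continuous family of atomless laws.

It is easy to extract coin tosses from the digits of $X_1$, but a randomized stopping rule does not raise the price. The price rises when the future of $X$ depends on the coin. We must therefore alter the transport itself, without any error in the marginals or in the martingale property. We do this inside the irreducible components of De March and Touzi \cite{DT}, by a purification argument in the tradition of Dvoretzky, Wald and Wolfowitz \cite{DWW}. Related density theorems are known for Monge maps \cite{Pra}, causal couplings \cite{BL}, Skorokhod embeddings \cite{BNS} and backward Monge martingale couplings on the line \cite{NWZ}. For $d=1$ and $n=2$, our density statement can also be extracted from the stability theorem of Jourdain and Pammer \cite{JP}. Stability fails for $d\ge2$ \cite{BJ}, and there the absence of atoms is no longer enough.

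Section~\ref{sec:form} sets up the problem and the tools. Section~\ref{sec:main} states and proves the main theorem, and Section~\ref{sec:cont} treats continuous exercise. Section~\ref{sec:ex} gives an explicit purification and examples that show why the hypotheses are needed. Two lemmas are proved in the appendices.

\section{Problem formulation}\label{sec:form}

Fix $n\ge2$ and probability measures $\mu_1\le_c\dots\le_c\mu_n$ on $\R^d$ with finite first moments, where $\le_c$ is the convex order. Prices and payoffs are discounted. We omit the initial date, at which nothing random is observed.

A \emph{model} is a martingale $X=(X_1,\dots,X_n)$ on a filtered probability space with $X_t\sim\mu_t$ for all $t$. A \emph{stopped model} is a model together with a stopping time $\tau\in\{1,\dots,n\}$. Let $\mathcal S$ be the set of laws of $(X,\tau)$ over all stopped models. Let $\mathcal S^0\subseteq\mathcal S$ consist of those for which $\tau$ is a stopping time of the filtration generated by $X$. The values $V(\Phi)$ and $V^0(\Phi)$ are the suprema of $\E[\Phi_\tau(X_1,\dots,X_\tau)]$ over $\mathcal S$ and $\mathcal S^0$.

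\begin{definition}
A payoff is \emph{admissible} if $\Phi_t=\Psi_t(x_1,\dots,x_t)+f_t(x_t)$, where $\Psi_t$ is continuous with at most linear growth and $f_t$ is Borel and $\mu_t$-integrable. A measure on $\R^d$ is \emph{regular} if it is absolutely continuous, or if $d=1$ and it has no atoms.
\end{definition}

The seller buys European payoffs $\varphi_t$ and trades in the assets. At date $t$ the seller knows whether and when the option has been exercised, that is, knows $\theta\wedge(t+1)$ if $\theta$ is the exercise date. The \emph{superhedging price} $D(\Phi)$ is the infimum of $\sum_t\mu_t(\varphi_t)$ over real-valued Borel $\varphi_t\in L^1(\mu_t)$ for which there are bounded Borel $H_t$ with
\begin{equation}\label{hedge}
\sum_{t=1}^n\varphi_t(x_t)+\sum_{t=1}^{n-1}H_t\big(x_1,\dots,x_t,\theta\wedge(t+1)\big)\cdot(x_{t+1}-x_t)\ \ge\ \Phi_\theta(x_1,\dots,x_\theta)
\end{equation}
for all paths $x$ and all $\theta$. The following duality is essentially that of \cite{ADOT}. We include its short proof in Appendix~\ref{app:dual}.

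\begin{lemma}\label{dual}
If each $\Phi_t$ is upper semicontinuous and $|\Phi_t|$ has at most linear growth, then $V(\Phi)=D(\Phi)$.
\end{lemma}

All the extra information used by a stopping time can be revealed at the start. This is the idea behind the randomized models of \cite{BZ}. We state it so that it applies in continuous time as well.

\begin{lemma}\label{kuhn}
Let $X$ be an $(\mathcal F_t)$-martingale indexed by $\{1,\dots,n\}$ or $[0,T]$, and let $\tau$ be a stopping time with values $t_1<\dots<t_m$. On an extension of the probability space there is a random vector $U\in[0,1]^m$ such that $X$ is a martingale, and $\tau$ is a.s.\ equal to a stopping time, for the filtration $\sigma(U,X_s:s\le t)$.
\end{lemma}

\begin{proof}
Let $\xi=(\xi_1,\dots,\xi_m)$ be uniform on $[0,1]^m$ and independent of the original space. Define recursively
\[
\mathcal K_j=\sigma(U_1,\dots,U_{j-1},X_s:s\le t_j),\qquad p_j=\PP(\tau=t_j\mid\mathcal K_j),
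\]
and put $U_j=p_j\xi_j$ on $\{\tau=t_j\}$ and $U_j=p_j+(1-p_j)\xi_j$ elsewhere. Then $\{\tau=t_j\}=\{U_j<p_j\}$ a.s., which proves the claim about $\tau$. Moreover $U_j$ is uniform and independent of $\mathcal K_j$. Since $\mathcal K_j\vee\sigma(U_j)\subseteq\mathcal K_{j+1}$, the vector $(U_j,\dots,U_m)$ is independent of $\mathcal K_j$. Hence for $t_{j-1}\le s<t\le t_j$,
\[
\E[X_t-X_s\mid U,X_r:r\le s]=\E[X_t-X_s\mid U_1,\dots,U_{j-1},X_r:r\le s].
\]
The right side vanishes because its conditioning variables are $\mathcal F_s\vee\sigma(\xi)$-measurable. The periods before $t_1$ and after $t_m$ are handled in the same way.
\end{proof}

We next recall the irreducible components of a pair $\alpha\le_c\beta$. By \cite[Theorem 2.1]{DT} there are a martingale coupling $\hat\pi(dx,dy)=\alpha(dx)\hat\pi_x(dy)$ of $\alpha$ and $\beta$ and a Borel set $E$ with $\alpha(E)=1$ that have the following properties. For $x\in E$, let $I(x)$ be the relative interior of the closed convex hull of the support of $\hat\pi_x$.
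\begin{enumerate}[label=(P\arabic*)]
\item For $x\in E$ the measure $\hat\pi_x$ has barycenter $x$, and $x\in I(x)$. Two components $I(x)$ and $I(x')$ are equal or disjoint.
\item Under every martingale coupling of $\alpha$ and $\beta$, we have $y\in\cl I(x)$ for almost all $(x,y)$.
\item The maps $x\mapsto\dist(y,I(x))$ are Borel.
\end{enumerate}
Put $I(x)=\{x\}$ for $x\notin E$. We identify $I(x)$ with the sequence $(\dist(q,I(x)))_{q\in\mathbb Q^d}$, so that $I$ is a Borel map into a Polish space.

For general partitions into convex sets, the conditional distributions of Lebesgue measure can be Dirac masses \cite{AKP}. This difficulty is well known in martingale transport \cite{GKL,DM}. We need the following auxiliary fact, which is proved in Appendix~\ref{app:atom}.

\begin{lemma}\label{atomless}
Let $\gamma\ll\alpha$ be a regular probability measure carried by $\{x:I(x)\ne\{x\}\}$. Then the conditional distributions of $\gamma$ given $I$ are a.s.\ atomless.
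\end{lemma}

The kernel $\hat\pi_x$ leaves some room to move the starting point within its component. For a convex Lipschitz function $g$, write $J_g(x)=\hat\pi_x(g)-g(x)\ge0$.

\begin{lemma}\label{slack}
There is a Borel function $r>0$ on $\{x:I(x)\ne\{x\}\}$ with the following property. If $0<\varepsilon\le1$, $g$ is convex and Lipschitz, and $\ell_x$ is an affine function supporting $g$ at $x$, then
\[
g(z)\le\ell_x(z)+\varepsilon J_g(x)\qquad\text{for all }z\in I(x)\text{ with }|z-x|\le\varepsilon r(x).
\]
\end{lemma}

\begin{proof}
Let $\Lambda_x$ be the linear span of $I(x)-x$. The compact convex set
\[
Z_x=\Big\{\int(y-x)f(y)\,\hat\pi_x(dy):0\le f\le1\Big\}\subseteq\Lambda_x
\]
has support function $h_x(u)=\int(u\cdot(y-x))^+\hat\pi_x(dy)$. Since $\hat\pi_x$ has barycenter $x$, we have $h_x>0$ on $\Lambda_x\setminus\{0\}$. Let $r(x)$ be the minimum of $h_x$ on the unit sphere of $\Lambda_x$. It is Borel, because $h_x$ and the orthogonal projection onto $\Lambda_x$ are Borel in $x$.

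For $z$ as in the statement, $z-x\in\varepsilon Z_x$. So $z$ is the barycenter of a probability measure of the form $\varepsilon f\hat\pi_x+c\delta_x$ with $0\le f\le1$. Apply Jensen's inequality to $g-\ell_x$, which is nonnegative, vanishes at $x$, and has $\hat\pi_x$-integral $J_g(x)$.
\end{proof}

\section{Closing the duality gap by purification}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{main}
Let $d\ge1$ and $n\ge2$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $\mu_1$ is regular, then $\mathcal S^0$ is weakly dense in $\mathcal S$, and
\[
V^0(\Phi)=V(\Phi)=D(\Phi)\qquad\text{for every admissible payoff }\Phi.
\]
\item If $\mu_1$ has an atom and $\mu_2$ is regular, then $V^0(\Phi)<D(\Phi)$ for some bounded Lipschitz payoff.
\end{enumerate}
In particular, suppose that $\mu_2$ is regular, and that $d=1$ or $\mu_1$ has no singular continuous part. Then duality holds in the natural filtration for all admissible payoffs if and only if $\mu_1$ has no atoms.
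\end{theorem}

\subsection{Proof of Theorem \ref{main}}

We start with a conditional version of the theorem of \cite{DWW}; compare \cite{DE}.

\begin{lemma}\label{lyap}
Let $X_1$ be an integrable random vector in $\R^d$, let $L$ take finitely many values, and let $\Gamma$ be a Borel map from $\R^d$ into a Polish space. Suppose that the conditional distributions of $X_1$ given $\mathcal G=\sigma(\Gamma(X_1))$ are atomless. Then there is a Borel function $\lambda$, with values in the range of $L$, such that
\begin{equation}\label{match}
\E\big[(1,X_1)\one_{\{\lambda(X_1)=l\}}\mid\mathcal G\big]=\E\big[(1,X_1)\one_{\{L=l\}}\mid\mathcal G\big]\qquad\text{for every }l.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $\sigma(X_1)$-measurable probability vectors $q=(q_l)$ that satisfy \eqref{match} with $q_l$ in place of $\one_{\{\lambda(X_1)=l\}}$. They form a convex weak$^*$ compact subset of $L^\infty$, which contains $(\PP(L=l\mid X_1))_l$. Let $q$ be an extreme point. We show that it takes only the values $0$ and $1$.

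Otherwise there are $l\ne l'$, $\delta>0$ and a non-null set $A\in\sigma(X_1)$ on which $q_l,q_{l'}\ge\delta$. By conditional atomlessness, $A$ splits into sets $A_1,\dots,A_{d+2}\in\sigma(X_1)$ with equal conditional probabilities given $\mathcal G$. Choose a $\mathcal G$-measurable unit vector $(a_i)\in\R^{d+2}$ that solves the $d+1$ linear equations $\sum_ia_i\E[(1,X_1)\one_{A_i}\mid\mathcal G]=0$. Then $h=\sum_ia_i\one_{A_i}$ is nonzero and $|h|\le1$. We may add $\pm\delta h$ to $q_l$ and subtract it from $q_{l'}$, which contradicts extremality.
\end{proof}

The next proposition turns a label known at the first date into a function of the first price. Given a countable Borel partition $\mathcal Q$ of $\R^d$, write $[x]$ for the element of $\mathcal Q$ containing $x$.

\begin{proposition}\label{purify}
Let $\mu_1$ be regular. Let $X$ be a model, let $L$ be an $\mathcal F_1$-measurable variable with finitely many values, and let $0<\varepsilon<1$. There are a model $X'$ and a Borel function $\lambda$ such that the laws of
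\[
\big(\lambda(X'_1),[X'_1],\dots,[X'_n]\big)\qquad\text{and}\qquad\big(L,[X_1],\dots,[X_n]\big)
\]
differ by at most $\varepsilon$ on every event.
\end{proposition}

\begin{proof}
For $t<n$ let $\hat\pi^t$, $I_t$, $r_t$ and $J^t_g$ be the objects of Section~\ref{sec:form} for the pair $(\mu_t,\mu_{t+1})$. Put
\[
j(x)=\min\{t<n:I_t(x)\ne\{x\}\},
\]
with $j(x)=n$ if there is no such $t$. By (P2) and induction, every model satisfies $X_1=\dots=X_{j(X_1)}$ a.s. In particular, the restriction of $\mu_1$ to $\{j=t\}$ is bounded above by $\mu_t$.

\emph{Step 1: adding a small amount of $\hat\pi$.} Let $\hat X$ be the Markov chain with initial law $\mu_1$ and kernels $\hat\pi^t$. Give it a label $\hat L$ that is conditionally independent of $\hat X$ given $\hat X_1$, with $(\hat X_1,\hat L)\sim(X_1,L)$. Replace the law of $(X,L)$ by its mixture with the law of $(\hat X,\hat L)$, with weights $1-\varepsilon$ and $\varepsilon$. This is the only approximation in the proof. The new $X$ is a model for the filtration $\sigma(L,X_1,\dots,X_t)$. For $t<n$ and convex Lipschitz $g$, it satisfies
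\begin{equation}\label{gain}
\E[g(X_{t+1})\mid X_1,L]\ge g(X_1)+\varepsilon J^t_g(X_1)\qquad\text{on }\{j(X_1)=t\}.
\end{equation}

\emph{Step 2: the new label.} Let $\Gamma(x)$ record $[x]$ and $j(x)$. If $j(x)=t<n$, let it also record the component $I_t(x)$ and the largest dyadic cube that contains $x$ and has diameter at most $\varepsilon r_t(x)$. Thus
\begin{equation}\label{fibre}
\Gamma(z)=\Gamma(x),\ j(x)=t<n\quad\Longrightarrow\quad z\in I_t(x),\ |z-x|\le\varepsilon r_t(x).
\end{equation}
On $\{j=t\}$ with $t<n$, the conditional distributions of $\mu_1$ given $I_t$ are atomless by Lemma~\ref{atomless}. Conditioning further on countably valued variables preserves this property. On $\{j=n\}$ the map $\Gamma$ is countably valued and $\mu_1$ is atomless. So Lemma~\ref{lyap} provides $\lambda$ satisfying \eqref{match}.

For $Q\in\mathcal Q$, $t\le n$ and a label $l$, put
\[
A=\{X_1\in Q,\ j(X_1)=t,\ L=l\},\qquad A'=\{X_1\in Q,\ j(X_1)=t,\ \lambda(X_1)=l\}.
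\]
By \eqref{match}, these events have the same conditional probability given $\mathcal G$. We discard the triples $(Q,t,l)$ for which they are null.

\emph{Step 3: convex order.} We claim that for $t<n$,
\begin{equation}\label{order}
\operatorname{Law}(X_1\mid A')\le_c\operatorname{Law}(X_{t+1}\mid A).
\end{equation}
Fix a convex Lipschitz $g$ and a value of $\Gamma(X_1)$ given which $A$ has positive probability. Let $\rho$ and $\rho'$ be the conditional laws of $X_1$ given this value and $A$, respectively $A'$. For almost every such value, both laws are carried by the corresponding fibre of $\Gamma$, and by \eqref{match} they have the same barycenter $b$. For each $x$ in the fibre, \eqref{fibre} and Lemma~\ref{slack} give
\[
\rho'(g)\le\ell_x(b)+\varepsilon J^t_g(x)\le g(b)+\varepsilon J^t_g(x)\le\rho(g)+\varepsilon J^t_g(x).
\]
Integrate this against $\rho(dx)$. Then multiply by the common conditional probability of $A$ and $A'$, and take expectations. Together with \eqref{gain}, this yields
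\[
\E[g(X_1)\one_{A'}]\le\E\big[(g+\varepsilon J^t_g)(X_1)\one_A\big]\le\E[g(X_{t+1})\one_A],
\]
which proves \eqref{order}.

\emph{Step 4: the new model.} Draw $X'_1\sim\mu_1$. It determines the triple
\[
(Q,t,l)=\big([X'_1],j(X'_1),\lambda(X'_1)\big),
\]
and hence the events $A$ and $A'$. Set $X'_s=X'_1$ for $s\le t$. If $t<n$, draw $X'_{t+1}$ from a martingale kernel that carries the left side of \eqref{order} to the right side. Such a kernel exists by Strassen's theorem \cite{Str}. Then draw $(X'_{t+2},\dots,X'_n)$ from the conditional law of $(X_{t+2},\dots,X_n)$ given $A$ and $X_{t+1}=X'_{t+1}$.

Since $A$ is known at the first date, $(X_{t+1},\dots,X_n)$ is a martingale under $\PP(\cdot\mid A)$. Therefore $X'$ is a martingale in its own filtration. The triple $(Q,t,l)$ has the same probability in both models. Given the triple, the coordinates after $t$ have the same joint law in both models, and those up to $t$ lie in $Q$. So the two laws in the statement coincide for the mixed model of Step 1. Finally,
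\[
\operatorname{Law}(X'_s)=\mu_1|_{\{j\ge s\}}+\PP\big(X_s\in\cdot\,,\ j(X_1)<s\big)=\mu_s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $(X,\tau)$ be a stopped model, and take $U$ from Lemma~\ref{kuhn}. We use the filtration generated by $U$ and $X$. Let $[x]_k$ be the dyadic cube of side $2^{-k}$ containing $x$, and let $L_k=[U]_k$, which has finitely many values.

As $k\to\infty$, the $\sigma$-fields $\sigma(L_k,[X_1]_k,\dots,[X_t]_k)$ increase to $\sigma(U,X_1,\dots,X_t)$. They therefore contain events $C_{k,t}$ with $\PP(C_{k,t}\,\triangle\,\{\tau=t\})\to0$. Let $\tau_k$ be the first $t$ for which $C_{k,t}$ occurs, and $\tau_k=n$ if there is none. Then $\PP(\tau_k\ne\tau)\to0$, and
\[
\tau_k=T_k\big(L_k,[X_1]_k,\dots,[X_n]_k\big)
\]
for a non-anticipating rule $T_k$.

Apply Proposition~\ref{purify} with this label, this partition and $\varepsilon=2^{-k}$, to obtain $X^k$ and $\lambda_k$. Then
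\[
\tau'_k=T_k\big(\lambda_k(X^k_1),[X^k_1]_k,\dots,[X^k_n]_k\big)
\]
is a stopping time for the filtration generated by $X^k$. We can couple the two models so that, with probability at least $1-2^{-k}$, we have $\tau'_k=\tau_k$ and $|X^k_t-X_t|\le\sqrt d\,2^{-k}$ for all $t$. Hence $(X^k,\tau'_k)\to(X,\tau)$ in law, and $\mathcal S^0$ is dense in $\mathcal S$.

The marginals are fixed, so payoffs of linear growth are uniformly integrable. Thus $V^0=V$ for continuous payoffs of linear growth, and $V=D$ by Lemma~\ref{dual}. For a general admissible payoff, replace $f_t$ by a bounded continuous $\tilde f_t$. This changes each of $V^0$, $V$ and $D$ by at most $\sum_t\mu_t(|f_t-\tilde f_t|)$, which can be made arbitrarily small.

(ii) Let $q=\mu_1(\{x_0\})>0$ and $b(y)=e^{-|y|^2}$. Let $a$ be the supremum of $\E[b(X_2)\mid X_1=x_0]$ over all models. It is attained, since the laws of models form a weakly compact set and $\one_{\{x_1=x_0\}}b(x_2)$ is upper semicontinuous. Take a maximizing model in its own filtration, and let $\kappa$ be the law of $X_2$ given $X_1=x_0$.

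We have $q\kappa\le\mu_2$. As $b$ is real analytic and not affine, and $\mu_2$ is regular, $b$ is not $\kappa$-a.e.\ equal to an affine function. By the Hahn--Banach theorem in $L^1(\kappa)$, there is $f$ with $|f|\le1$ such that
\[
\int(1,y)f(y)\,\kappa(dy)=0,\qquad\eta:=\int bf\,d\kappa>0.
\]
Conditionally on $X$, let $\tau=2$ with probability $\one_{\{X_1=x_0\}}(1+f(X_2))/2$, and let $\tau=1$ otherwise. By the first identity, $X$ remains a martingale when $\tau$ is revealed at date $1$.

Let $\chi$ be Lipschitz and supported in $\{|x-x_0|\le\delta\}$, with $0\le\chi\le1$ and $\chi(x_0)=1$. Put $\Phi_1=a\chi(x_1)$, $\Phi_2=\chi(x_1)b(x_2)$, and $\Phi_t=0$ for $t>2$. The stopped model just constructed gives
\[
D(\Phi)=V(\Phi)\ge q(a+\eta/2).
\]
In the natural filtration the holder either exercises at date $1$ on all of $\{X_1=x_0\}$, or continues on all of it. In both cases this event contributes at most $qa$. Hence $V^0(\Phi)\le qa+\mu_1(\{0<|x-x_0|\le\delta\})$, and it remains to take $\delta$ small.
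\end{proof}

\begin{remark}
For arbitrary marginals, let $s$ be the mass of the singular part of $\mu_1$, or of its atomic part if $d=1$. Then $D(\Phi)-V^0(\Phi)\le s$ for every admissible payoff with values in $[0,1]$. Indeed, suppose $s<1$, and let $S$ be a Borel set that carries this part and is null for the regular part. Given a stopped model, condition it on $\{X_1\notin S\}$ and apply Theorem~\ref{main}(i) to the resulting marginals. On $\{X_1\in S\}$, keep the law of $X$ and stop at date $1$.
\end{remark}

\begin{remark}
Theorem~\ref{main} is a statement about values. By \cite{HNo2}, the supremum defining $V^0$ need not be attained under its hypotheses. Additional randomness may thus be needed for an optimal model, but not for an $\varepsilon$-optimal one.
\end{remark}

\section{Continuous exercise}\label{sec:cont}

Fix $T>0$, $x_0\in\R^d$, a set of maturities $\mathbb T\subseteq(0,T]$ and laws $(\mu_t)_{t\in\mathbb T}$. Let $\mathbb X$ be either the space of continuous paths or the space of c\`adl\`ag paths on $[0,T]$. A model is now a martingale with paths in $\mathbb X$ such that $X_0=x_0$ and $X_t\sim\mu_t$ for $t\in\mathbb T$. We assume that a model exists.

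The payoff $\Phi:[0,T]\times\mathbb X\to\R$ is bounded, Borel and non-anticipating. We assume that it is right-continuous in $t$, and uniformly continuous in the path for the supremum norm, uniformly in $t$. Define $V$ and $V^0$ by \eqref{values}, with stopping times in $[0,T]$ and with $\mathbb F^X$ completed.

\begin{theorem}\label{conttime}
We have $V^0(\Phi)=V(\Phi)$ in each of the following cases.
\begin{enumerate}[label=\normalfont(\alph*)]
\item There is a first maturity $T_1>0$, and $\mu_{T_1}\ne\delta_{x_0}$.
\item $d=1$, $\mathbb T=(0,T]$, the map $t\mapsto\mu_t$ is weakly continuous, and $\mu_t$ is atomless along a sequence of times decreasing to $0$.
\item $\mathbb T=(0,T]$, and in some model $(X_s,X_t)$ has a density for all $0<s<t\le T$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{conttime}}

As in \cite{BNS}, we take the required randomness from a short initial piece of the path. Call a martingale $Y$ on $[0,\varepsilon]$ with $Y_0=x_0$ \emph{diffuse} if the conditional law of its path given $Y_\varepsilon$ is a.s.\ atomless. Its paths are required to have the regularity prescribed by $\mathbb X$.

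\begin{lemma}\label{splice}
Let $(X,\tau)$ be a stopped model in which $\tau$ takes finitely many values, all at least $\varepsilon$. Let $Y$ be diffuse, with $Y_\varepsilon\sim X_\varepsilon$ and $Y_t\sim\mu_t$ for $t\in\mathbb T\cap(0,\varepsilon]$. Then $(X,\tau)$ and $Y$ can be coupled with $Y_\varepsilon=X_\varepsilon$ so that the process $X'$, equal to $Y$ on $[0,\varepsilon]$ and to $X$ on $[\varepsilon,T]$, is a model and $\tau$ is a stopping time of $\mathbb F^{X'}$.
\end{lemma}

\begin{proof}
Take $U$ from Lemma~\ref{kuhn}, and put $Z=(U,X|_{[0,\varepsilon]})$. Embed the path space of $Y$ in $[0,1]$ by a Borel injection, and apply the conditional distribution function given $Y_\varepsilon$. Since $Y$ is diffuse, this produces a function $\xi$ of $Y$ that is uniform and independent of $Y_\varepsilon$. Choose a Borel map $F$ such that $(F(Y_\varepsilon,\xi),Y_\varepsilon)$ has the law of $(Z,X_\varepsilon)$.

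Now realize $Z$ as $F(Y_\varepsilon,\xi)$. Draw $X|_{[\varepsilon,T]}$ from its conditional law given $Z$, conditionally independently of $Y$. Then $(U,X)$ has its original law and $X_\varepsilon=Y_\varepsilon$. For $\varepsilon\le s<t$, conditional independence gives
\[
\E\big[X_t\mid Y,X|_{[\varepsilon,s]}\big]=\E\big[X_t\mid Z,X|_{[\varepsilon,s]}\big]=X_s.
\]
So $X'$ is a martingale, and it has the prescribed marginals. For $s\ge\varepsilon$ the variables $U$ and $X|_{[0,s]}$ are functions of $X'|_{[0,s]}$, which proves the claim about $\tau$.
\end{proof}

\begin{lemma}\label{brown}
Let $\rho\ne\delta_{x_0}$ have mean $x_0$, and let $\varepsilon>0$. There is a continuous diffuse martingale $Y$ on $[0,\varepsilon]$ with $Y_\varepsilon\sim\rho$ such that $Y_t$ is non-degenerate for every $t>0$.
\end{lemma}

\begin{proof}
Choose a half-space $O$ with $0<\rho(O)<1$. The means $a$ of $\rho(\cdot\mid O)$ and $b$ of $\rho(\cdot\mid O^c)$ are different. Let $W$ be a real Brownian motion, and let $C=\{W_{\varepsilon/2}>c\}$, with $c$ chosen so that $\PP(C)=\rho(O)$. Take $Y_\varepsilon$ to be a function of $\one_C$ and $W_\varepsilon-W_{\varepsilon/2}$ that has law $\rho(\cdot\mid O)$ given $C$ and law $\rho(\cdot\mid O^c)$ given $C^c$.

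The martingale $Y_t=\E[Y_\varepsilon\mid\mathcal F^W_t]$ is continuous. For $0<t<\varepsilon/2$ it equals $b+(a-b)\PP(C\mid W_t)$, which is an injective function of $W_t$. Given $\one_C$ and $W_\varepsilon-W_{\varepsilon/2}$, the variable $W_{\varepsilon/4}$ has a density. Hence $Y$ is diffuse.
\end{proof}

When all maturities are prescribed, we create randomness by exchanging two paths at their meeting times, a device familiar from the coupling argument of \cite{Hob}.

\begin{lemma}\label{swap}
In case {\normalfont(b)}, for every $0<\varepsilon<T$ there is a diffuse martingale $Y$ with $Y_t\sim\mu_t$ for $0<t\le\varepsilon$.
\end{lemma}

\begin{proof}
There is a model with the following property. If $A$ and $B$ are independent copies of it and $\Delta=A-B$, then
\begin{equation}\label{meet}
\PP\big(\Delta_s\Delta_t<0\text{ and }\Delta_u\ne0\text{ for all }u\in(s,t)\big)=0\qquad\text{for all }s<t.
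\end{equation}
For continuous paths every model has this property. For c\`adl\`ag paths we use Lowther's theorem \cite{Low}: every weakly continuous family of laws on $\R$ that increases in convex order is the family of marginals of a c\`adl\`ag martingale satisfying \eqref{meet}. It applies with $\mu_0=\delta_{x_0}$, since continuity at $0$ follows from the existence of a model.

Work in the usual augmentation of the filtration of $(A,B)$. Choose $\varepsilon>t_1>t_2>\dots\downarrow0$ with $\mu_{t_k}$ atomless, so that $\Delta_{t_k}\ne0$ a.s. Put $\sigma_0=\varepsilon$ and
\[
\sigma_k=\inf\{u\ge t_k:\Delta_u\Delta_{t_k}\le0\}\wedge\varepsilon,\qquad k\ge1.
\]
By right-continuity and \eqref{meet}, applied with $s=t_k$ and rational $t$, we have $\Delta_{\sigma_k}=0$ on $\{\sigma_k<\varepsilon\}$. Thus $\sigma_k$ is the first zero of $\Delta$ after $t_k$, capped at $\varepsilon$, and it is nonincreasing in $k$. For $k>i$, optional stopping gives
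\[
\E|\Delta_{t_k}|=\E\big[\sgn(\Delta_{t_k})\Delta_{\sigma_k\wedge t_i}\big]=\E\big[|\Delta_{t_i}|\one_{\{\sigma_k>t_i\}}\big].
\]
The left side tends to $0$ as $k\to\infty$. Since $\Delta_{t_i}\ne0$ a.s., it follows that $\sigma_k\downarrow0$ a.s.

Let $e_0,e_1,\dots$ be independent fair coins with values in $\{0,1\}$, independent of $(A,B)$, and add them to the initial $\sigma$-field. Put $Y_0=x_0$ and
\[
Y_t=e_kA_t+(1-e_k)B_t\qquad\text{for }\sigma_{k+1}<t\le\sigma_k.
\]
The paths $A$ and $B$ agree at the switching times, so $Y$ has the required path regularity. For the same reason, $Y_t-Y_{\sigma_k\wedge t}$ is a finite sum of stopped increments of $A$ and $B$, and is therefore a martingale. Also $Y_{\sigma_k\wedge t}\to x_0$ in $L^1$, by uniform integrability. Hence $Y$ is a martingale. Given $(A,B)$, the value $Y_t$ is $A_t$ or $B_t$ with equal probability, so $Y_t\sim\mu_t$.

Each interval $(\sigma_{k+1},\sigma_k]$ is bounded away from $0$, so infinitely many of them contain one of the times $t_i$. Given $(A,B)$, the path of $Y$ determines the coins of all those intervals, whereas $Y_\varepsilon$ depends on a single coin. The conditional law of $Y$ given $(A,B,Y_\varepsilon)$ is therefore atomless. So is its conditional law given $Y_\varepsilon$, which is a mixture of these laws.
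\end{proof}

\begin{proof}[Proof of Theorem \ref{conttime}]
Let $(X,\tau)$ be a stopped model. The stopping times $T\wedge(\lfloor k\tau\rfloor+1)/k$ converge to $\tau$ from above. Since $\Phi$ is bounded and right-continuous, we may assume that $\tau$ takes finitely many values, all positive.

In case (a) we may also assume that $X_\varepsilon$ is non-degenerate for every $\varepsilon>0$. To arrange this, run the martingale of Lemma~\ref{brown} on $[0,T_1]$ with $\rho=\mu_{T_1}$. Continue it with the conditional law of $X|_{[T_1,T]}$ given $X_{T_1}$, and stop at $T$. Mix this stopped model into $(X,\tau)$ with an arbitrarily small weight.

For all small $\varepsilon$ there is now a martingale $Y$ as required in Lemma~\ref{splice}. In case (a), use Lemma~\ref{brown} with $\rho=\operatorname{Law}(X_\varepsilon)$. In case (b), use Lemma~\ref{swap}. In case (c), restrict the given model to $[0,\varepsilon]$. It is diffuse because its value at $\varepsilon/2$ has a conditional density given its value at $\varepsilon$.

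The resulting model $X'$ agrees with $X$ after $\varepsilon$. By Doob's inequality, applied to $X$ and to $Y$,
\[
\PP\big(\|X'-X\|_\infty>2\delta\big)\le2\,\E|X_\varepsilon-x_0|/\delta\longrightarrow0\qquad\text{as }\varepsilon\to0.
\]
Hence $\E[\Phi_\tau(X')]\to\E[\Phi_\tau(X)]$. Since $\tau$ is a stopping time of $\mathbb F^{X'}$, we get $V^0(\Phi)\ge V(\Phi)$. The reverse inequality is clear.
\end{proof}

\begin{remark}
Theorem~\ref{conttime} imposes no constraint on the volatility, in contrast to the general framework of \cite{GO}. For $d\ge2$ and $\mathbb T=(0,T]$, we have not determined whether densities of the marginals alone imply $V^0=V$.
\end{remark}

\section{Examples}\label{sec:example}\label{sec:ex}

\subsection{An explicit purification, and the role of continuity}
Let $d=1$ and $n=2$. Write $u_J$ for the uniform law on an interval $J$, and take
\[
\mu_1=u_{[0,1]},\qquad\mu_2=\tfrac12u_{[0,1]}+\tfrac14u_{[3,4]}+\tfrac14u_{[-3,-2]}.
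\]
Let $\Phi_1=1/2$ and $\Phi_2=h(|x_2-x_1|)$, where $0\le h\le1$ and $h(3)=1$. Toss a fair coin at date $1$. On heads the price stays where it is and the holder exercises at once. On tails it moves by $\pm3$ and the holder waits. This shows that $V\ge3/4$.

To remove the coin, divide $[0,1]$ into $k$ equal intervals $J$. If $X_1$ lies in the middle half of $J$, exercise, and let $X_2$ have law $u_J$ on this event. If it lies in the outer quarters, wait, and let $X_2$ have law $(u_{J+3}+u_{J-3})/2$. In both cases the two laws are in convex order, so martingale kernels exist. When the holder waits, $|X_2-X_1|$ is within $1/k$ of $3$. For continuous $h$ the expected payoff therefore tends to $3/4$.

Now take the upper semicontinuous function $h=\one_{\{3\}}$. If the holder waits on $\{X_1\in B\}$, with $B\subseteq[0,1]$, the expected payoff from waiting is at most $\mu_2(B+3)+\mu_2(B-3)=|B|/2$. Hence $V^0=1/2<V$. Continuity of the path-dependent part of the payoff cannot be dropped from Theorem~\ref{main}.

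\subsection{A singular first marginal of full dimension}
Let $d=2$ and $n=2$. Let $W=\sum_{i\ge1}w_i2^{-i}$ be uniform on $[0,1]$, and put $f(W)=\sum_{i\ge1}w_{2^i}2^{-i}$. With $\xi$ uniform on $[-1,1]$ and independent of $W$, take
\[
\mu_1=\operatorname{Law}\big(f(W),W\big),\qquad\mu_2=\operatorname{Law}\big(f(W)+\xi,W\big).
\]
A dyadic square of side $2^{-k}$ prescribes at least $2k-\log_2k$ digits of $W$, so its $\mu_1$-mass is at most $k4^{-k}$. Thus $\mu_1$ vanishes on all sets of Hausdorff dimension less than $2$. The law $\mu_2$ has a bounded density.

In every model the second coordinate is a martingale with constant law, and hence is constant. It follows that $X_2-X_1$ has the law of $(\xi,0)$ and is independent of $X_1$. For $\Phi_1=1/2$ and $\Phi_2=|x_2-x_1|\wedge1$ we get $V^0=1/2$. Revealing $|\xi|$ at date $1$ gives $V\ge\E[\max(1/2,|\xi|)]=5/8$. So for $d=2$ the density in Theorem~\ref{main}(i) cannot be replaced by a lower bound on the dimension of $\mu_1$.

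\subsection{A full surface with atoms}
Let $d=1$, $T=1$ and $x_0=0$, with c\`adl\`ag paths and
\[
\mu_t=(1-t)\delta_0+\tfrac t2(\delta_{-1}+\delta_1),\qquad\Phi_t=t(1-|X_t|)^+.
\]
In every model the price stays at $0$ until a uniform time $S$, when it jumps to $\pm1$ and is absorbed. In the natural filtration the holder can only fix a date $t$ and exercise then if no jump has occurred. Thus $V^0=\max_tt(1-t)=1/4$. The price remains a martingale if $S$ is revealed at time $0$, and exercising just before $S$ shows that $V\ge1/2$. The assumption on atoms in Theorem~\ref{conttime}(b) therefore cannot be omitted.

\appendix

\section{Proof of Lemma \ref{dual}}\label{app:dual}

Taking expectations in \eqref{hedge} gives $V\le D$. For the converse we follow the minimax argument of \cite{BHP}. Let $\Pi$ be the convex, weakly compact set of laws of $(X,\theta)$ on $(\R^d)^n\times\{1,\dots,n\}$ with $X_t\sim\mu_t$. Write $G_H(x,\theta)$ for the second sum in \eqref{hedge}.

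An element of $\Pi$ lies in $\mathcal S$ exactly when $G_H$ has mean zero for all bounded continuous $H$. The mean of $\Phi_\theta-G_H$ is affine in $H$. It is affine and upper semicontinuous on $\Pi$, by uniform integrability. The minimax theorem therefore gives
\[
V(\Phi)=\sup_\Pi\inf_H\E[\Phi_\theta-G_H]=\inf_H\sup_\Pi\E[\Phi_\theta-G_H].
\]
For fixed $H$, the last supremum is the multi-marginal transport problem with reward $\max_\theta(\Phi_\theta-G_H(\cdot,\theta))$. This reward is upper semicontinuous and has linear growth. By Kantorovich duality \cite{Kel}, the value is the infimum of $\sum_t\mu_t(\varphi_t)$ over real-valued integrable $\varphi_t$ whose sum dominates the reward. That condition is \eqref{hedge}, so $D\le V$. \qed

\section{Proof of Lemma \ref{atomless}}\label{app:atom}

If $d=1$, the components that are not points are disjoint open intervals. There are countably many of them, and the claim is immediate. Assume from now on that $\gamma$ is absolutely continuous, and write $|\cdot|$ for Lebesgue measure.

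For the faces of a single convex function, the disintegration of Lebesgue measure was studied in \cite{CD}. We need to treat a sequence of convex functions. For this we use a covering argument modelled on the cap covering of Ewald, Larman and Rogers \cite{ELR}.

\emph{Step 1: a covering estimate.} Let $G$ be a finite convex function and $B$ a closed ball. For an affine $\ell\le G$, put
\[
S(\ell,r)=\{z\in B:G(z)-\ell(z)\le r\}.
\]
Let $\mathcal L$ be a family of such $\ell$ with $S(\ell,1)\ne\emptyset$, and let $c=8d+8$. We claim that there is a countable $\mathcal L_0\subseteq\mathcal L$ with
\begin{equation}\label{cover}
\bigcup_{\ell\in\mathcal L}S(\ell,1)\subseteq\bigcup_{\ell\in\mathcal L_0}S(\ell,c),\qquad\sum_{\ell\in\mathcal L_0}|S(\ell,c)|\le(2c)^d|B|.
\end{equation}

Each $K=S(\ell,2)$ is a convex body. Call its image under the homothety of ratio $1/2$ about its centroid the \emph{core} of $\ell$. If the centroid is $0$, then $-K\subseteq dK$ by Minkowski's inequality for centroids. With $a=2d+1$, it follows that
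\begin{equation}\label{core}
z+(z-w)/a\in K\qquad\text{for }z\text{ in the core and }w\in K.
\end{equation}
Let $\mathcal L_0$ be a maximal subfamily with disjoint cores. It is countable, since the cores have interior points. The homothety of ratio $1/c$ about a point of $S(\ell,1)$ maps $S(\ell,c)$ into $S(\ell,2)$. So $|S(\ell,c)|$ is at most $(2c)^d$ times the volume of the core, which gives the bound in \eqref{cover}.

Given $\ell'\in\mathcal L$, its core meets the core of some $\ell\in\mathcal L_0$, say at $z$. Let $w\in S(\ell',2)$ and $w'=z+(z-w)/a$, so that $w'\in S(\ell',2)$ by \eqref{core}. The affine function $\ell'-\ell=(G-\ell)-(G-\ell')$ is at most $2$ at $z$ and at least $-2$ at $w'$. It is therefore at most $4a+2$ at $w=(1+a)z-aw'$. Hence $(G-\ell)(w)\le4a+4=c$, which proves the inclusion in \eqref{cover}.

\emph{Step 2: convex functions that detect the components.} Let $\gamma_x$ be the conditional distribution of $\gamma$ given $I=I(x)$, and suppose that the lemma fails. Then for some $m$ the Borel set $\{x:\gamma_x(\{x\})\ge1/m\}$ has positive $\gamma$-measure, and it contains at most $m$ points with any given component. By Lusin's theorem it contains a compact set $N\subseteq\{x:I(x)\ne\{x\}\}$, with $\gamma(N)>0$, on which $I$ is continuous. By (P1), $N$ meets each component in a finite set.

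The payoff $\Phi_2(x,y)=\one_N(x)\dist(y,I(x))$ is upper semicontinuous, convex in $y$, and at most $|y-x|$. By (P2), the two-date problem with marginals $\alpha,\beta$ and $\Phi_1=0$ has value $0$. For each $k\ge1$, Lemma~\ref{dual} gives a superhedge $(\varphi_1,\varphi_2,H_1)$ of cost at most $2^{-k}$. Put
\[
\ell_{k,x}(y)=-\varphi_1(x)-H_1(x,2)\cdot(y-x),\qquad g_k=\sup_x\big(\ell_{k,x}+\Phi_2(x,\cdot)\big)\le\varphi_2.
\]
Then $g_k$ is finite and convex, $g_k-\ell_{k,x}\ge\Phi_2(x,\cdot)\ge0$, and
\[
\int\big(g_k(y)-\ell_{k,x}(y)\big)\,\hat\pi(dx,dy)\le2^{-k}.
\]
Let $G_k=\sum_{i\le k}g_i$ and $L_{k,x}=\sum_{i\le k}\ell_{i,x}$. The functions $G_k-L_{k,x}$ increase to a convex function $\Theta_x$, with $\hat\pi_x(\Theta_x)<\infty$ for $\alpha$-a.e.\ $x$. Replace $N$ by a compact subset of positive $\gamma$-measure on which $\hat\pi_x(\Theta_x)$ is bounded. After dividing all the functions by a constant, we may assume that the bound is $1$.

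For $x\in N$, Jensen's inequality gives $\Theta_x(x)\le1$. Also $\Theta_x=\infty$ outside $\cl I(x)$, because there every summand is bounded below by the same positive number. The convex set $\{\Theta_x<\infty\}$ carries $\hat\pi_x$. Its closure is therefore $\cl I(x)$, and so it contains $I(x)$.

\emph{Step 3: $N$ occupies a vanishing fraction of each sublevel set.} Let $B$ be a closed ball containing $N$ in its interior. For $x\in N$, the convex bodies
\[
K_k(x)=\{z\in B:G_k(z)-L_{k,x}(z)\le c\}
\]
decrease to $K=\{z\in B:\Theta_x(z)\le c\}\subseteq\cl I(x)$. The function $\Theta_x$ is continuous on $I(x)$, so $K$ contains a relative neighbourhood of $x$ in $I(x)$. Thus $K$ has dimension $p=\dim I(x)\ge1$. The set $N\cap K$ consists of finitely many points of $I(x)$ and a subset of its relative boundary. Hence $\mathcal H^p(N\cap K)=0$, where $\mathcal H^p$ is Hausdorff measure.

Let $P$ be the orthogonal projection onto $\aff K$. For any nonempty fibre $F=K_k(x)\cap P^{-1}(s)$, convexity gives $(K+F)/2\subseteq K_k(x)$, and so
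\[
2^{-d}\,\mathcal H^p(K)\,\mathcal H^{d-p}(F)\le|K_k(x)|.
\]
Let $O\supseteq N\cap K$ be relatively open in $\aff K$. By compactness, $N\cap K_k(x)\subseteq P^{-1}(O)$ for large $k$. Fubini's theorem then gives
\[
|N\cap K_k(x)|\le2^d\,|K_k(x)|\,\mathcal H^p(O)/\mathcal H^p(K).
\]
Since $\mathcal H^p(O)$ can be made arbitrarily small,
\begin{equation}\label{fraction}
|N\cap K_k(x)|\,/\,|K_k(x)|\longrightarrow0\qquad\text{for every }x\in N.
\end{equation}

\emph{Step 4: conclusion.} Fix $\eta>0$, and let $N_k$ be the set of $x\in N$ for which the ratio in \eqref{fraction} is at most $\eta$. Apply \eqref{cover} to $G_k$ and the family $\{L_{k,x}:x\in N_k\}$. Since $x\in S(L_{k,x},1)$, the set $N_k$ is covered by the countably many selected sets $N\cap K_k(x)$. Their union $R_k$ is Borel and satisfies $|R_k|\le\eta(2c)^d|B|$.

By \eqref{fraction}, $N\subseteq\liminf_kR_k$. Fatou's lemma gives $|N|\le\eta(2c)^d|B|$. As $\eta$ was arbitrary, $|N|=0$, which contradicts $\gamma(N)>0$. \qed

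\begin{thebibliography}{99}

\bibitem{ADOT} A. Aksamit, S. Deng, J. Ob\l\'oj and X. Tan, The robust pricing--hedging duality for American options in discrete time financial markets, \emph{Math. Finance} 29 (2019), 861--897.

\bibitem{AKP} L. Ambrosio, B. Kirchheim and A. Pratelli, Existence of optimal transport maps for crystalline norms, \emph{Duke Math. J.} 125 (2004), 207--241.

\bibitem{BCS} E. Bayraktar, A. M. G. Cox and Y. Stoev, Martingale optimal transport with stopping, \emph{SIAM J. Control Optim.} 56 (2018), 417--433.

\bibitem{BHZ} E. Bayraktar, Y.-J. Huang and Z. Zhou, On hedging American options under model uncertainty, \emph{SIAM J. Financial Math.} 6 (2015), 425--447.

\bibitem{BZ} E. Bayraktar and Z. Zhou, Super-hedging American options with semi-static trading strategies under model uncertainty, \emph{Int. J. Theor. Appl. Finance} 20 (2017).

\bibitem{BHP} M. Beiglb\"ock, P. Henry-Labord\`ere and F. Penkner, Model-independent bounds for option prices---a mass transport approach, \emph{Finance Stoch.} 17 (2013), 477--501.

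\bibitem{BL} M. Beiglb\"ock and D. Lacker, Denseness of adapted processes among causal couplings, arXiv:1805.03185.

\bibitem{BNS} M. Beiglb\"ock, M. Nutz and F. Stebegg, Fine properties of the optimal Skorokhod embedding problem, \emph{J. Eur. Math. Soc.} 24 (2022), 1389--1429.

\bibitem{BJ} M. Br\"uckerhoff and N. Juillet, Instability of martingale optimal transport in dimension $d\ge2$, \emph{Electron. Commun. Probab.} 27 (2022).

\bibitem{CD} L. Caravenna and S. Daneri, The disintegration of the Lebesgue measure on the faces of a convex function, \emph{J. Funct. Anal.} 258 (2010), 3604--3661.

\bibitem{CK} A. M. G. Cox and S. K\"allblad, Model-independent bounds for Asian options: a dynamic programming approach, \emph{SIAM J. Control Optim.} 55 (2017), 3409--3436.

\bibitem{DM} H. De March, Local structure of multi-dimensional martingale optimal transport, arXiv:1805.09469.

\bibitem{DT} H. De March and N. Touzi, Irreducible convex paving for decomposition of multidimensional martingale transport plans, \emph{Ann. Probab.} 47 (2019), 1726--1774.

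\bibitem{DWW} A. Dvoretzky, A. Wald and J. Wolfowitz, Elimination of randomization in certain statistical decision procedures and zero-sum two-person games, \emph{Ann. Math. Statist.} 22 (1951), 1--21.

\bibitem{DE} E. B. Dynkin and I. V. Evstigneev, Regular conditional expectations of correspondences, \emph{Theory Probab. Appl.} 21 (1976), 325--338.

\bibitem{ELR} G. Ewald, D. G. Larman and C. A. Rogers, The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space, \emph{Mathematika} 17 (1970), 1--20.

\bibitem{GKL} N. Ghoussoub, Y.-H. Kim and T. Lim, Structure of optimal martingale transport plans in general dimensions, \emph{Ann. Probab.} 47 (2019), 109--164.

\bibitem{GO} I. Guo and J. Ob\l\'oj, Robust pricing and hedging of American options in continuous time, arXiv:2510.05463.

\bibitem{Hob} D. Hobson, Volatility misspecification, option pricing and superreplication via coupling, \emph{Ann. Appl. Probab.} 8 (1998), 193--205.

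\bibitem{HNe} D. Hobson and A. Neuberger, Model uncertainty and the pricing of American options, \emph{Finance Stoch.} 21 (2017), 285--329.

\bibitem{HNo1} D. Hobson and D. Norgilas, Robust bounds for the American put, \emph{Finance Stoch.} 23 (2019), 359--395.

\bibitem{HNo2} D. Hobson and D. Norgilas, Model-independent upper bounds for the prices of Bermudan options with convex payoffs, arXiv:2503.13328.

\bibitem{JP} B. Jourdain and G. Pammer, An extension of martingale transport and stability in robust finance, arXiv:2304.09551.

\bibitem{Kel} H. G. Kellerer, Duality theorems for marginal problems, \emph{Z. Wahrsch. Verw. Gebiete} 67 (1984), 399--432.

\bibitem{Low} G. Lowther, Fitting martingales to given marginals, arXiv:0808.2319.

\bibitem{Neu} A. Neuberger, Bounds on the American option, preprint, 2007.

\bibitem{NWZ} M. Nutz, R. Wang and Z. Zhang, Martingale transports and Monge maps, arXiv:2209.14432.

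\bibitem{Pra} A. Pratelli, On the equality between Monge's infimum and Kantorovich's minimum in optimal mass transportation, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007), 1--13.

\bibitem{Str} V. Strassen, The existence of probability measures with given marginals, \emph{Ann. Math. Statist.} 36 (1965), 423--439.

\end{thebibliography}

\end{document}
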